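\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center} \Large\bf
Zeros of Laguerre polynomials with negative parameter:\\ an elementary proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $-\alpha_n/n \to A \in (0,1)$ and
$[\dist(\alpha_n,\mathbb Z)]^{1/n} \to e^{-r}$ with $0 \le r \le \infty$.
Kuijlaars and McLaughlin proved by a Riemann-Hilbert analysis that all zeros of
the Laguerre polynomials $L_n^{(\alpha_n)}(nz)$ approach the union of an
interval and a loop $\Gamma_r$, and they found the limiting distribution.

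We give a short proof of the full theorem that needs no asymptotic formula for
the polynomials. A differential inequality, obtained from the Riccati equation,
shows that limit points of zeros propagate along the level curves of a harmonic
function. This leaves room for only one loop, and the constant term of the
polynomial tells which loop it is.
\end{abstract}

\section{Introduction}
For $\alpha < -1$ the zeros of the Laguerre polynomial
\begin{equation} \label{explicit}
    L_n^{(\alpha)}(z) = \sum_{k=0}^n \binom{n+\alpha}{n-k} \frac{(-z)^k}{k!}
\end{equation}
need not be real. We are concerned with the zeros of $L_n^{(\alpha_n)}(nz)$ for
real parameters $\alpha_n$ that satisfy
\begin{equation} \label{limitA}
    A_n := -\frac{\alpha_n}{n} \longrightarrow A > 0.
\end{equation}

If $A > 1$, the zeros tend to an open arc \cite{SaVa,MMO,KM1}. For $0<A<1$,
Mart\'{\i}nez-Finkelshtein, Mart\'{\i}nez-Gonz\'alez and Orive \cite{MMO}
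conjectured a limit set that depends on $A$ alone. Kuijlaars and McLaughlin
\cite{KM2} discovered that it also depends on how fast $\alpha_n$ approaches the
integers, and they determined all possible limits. Their proof applies the
Deift-Zhou steepest descent method to a $2\times2$ Riemann-Hilbert problem, with
Airy parametrices at two points. Later, D\'{\i}az Mendoza and Orive \cite{DO}
found the zero distribution for $A=1$ by weighted potential theory, and Atia et
al.\ \cite{AMMT} treated non-real $A$. Recently Dunster \cite{Du} gave uniform
expansions in Bessel and Airy functions for a range of parameters that includes
$0<A<1$.

Our aim is to prove the theorem of Kuijlaars and McLaughlin directly, without
first approximating the polynomials. We keep the notation of \cite{KM2}. Fix
$A \in (0,1)$ and let
\[ \beta_1 = 2-A-2\sqrt{1-A}, \qquad \beta_2 = 2-A+2\sqrt{1-A}, \qquad
   I = [\beta_1,\beta_2]. \]
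Let
\[ R(z) = \sqrt{(z-\beta_1)(z-\beta_2)} = \sqrt{(z+A)^2-4z}, \qquad
   \phi(z) = \frac12 \int_{\beta_1}^z \frac{R(t)}{t}\,dt. \]
Here $R$ is analytic off $I$ with $R(z) \sim z$ at infinity, so that $R(0)=-A$,
and the integral is taken in the plane cut along $(-\infty,0]$ and
$[\beta_1,\infty)$. We will see that $\Re\phi$ extends continuously to
$\mathbb C\setminus\{0\}$. The following two theorems are those of \cite{KM2}.
The first one introduces the limit curves and measures.

\begin{theorem} \label{thm1}
Let $0 \le r < \infty$.
\begin{enumerate}
\item[\rm (a)] The set
$\Gamma_r = \{ z : 0<|z|\le\beta_1, \ \Re\phi(z) = r/2 \}$
is a simple closed curve around $0$. It is the only such curve in
$\mathbb C \setminus (\{0\}\cup(\beta_1,\infty))$ on which $\Re\phi = r/2$.
\item[\rm (b)] With $\Gamma_r$ oriented clockwise,
$d\nu_r(t) = \frac{1}{2\pi i}\frac{R(t)}{t}\,dt$ is a positive measure of mass
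$A$ on $\Gamma_r$.
\item[\rm (c)] The formula
\begin{equation} \label{defmu}
    d\mu_r = d\nu_r + \frac{\sqrt{(x-\beta_1)(\beta_2-x)}}{2\pi x}\,\chi_I(x)\,dx
\end{equation}
defines a probability measure with support $\Gamma_r \cup I$.
\end{enumerate}
\end{theorem}

For $r=\infty$ we put $\Gamma_\infty = \{0\}$ and $\nu_\infty = A\delta_0$, and
we define $\mu_\infty$ by (\ref{defmu}). Let $Z_n$ be the set of zeros of
$L_n^{(\alpha_n)}(nz)$, and let $\sigma_n$ be the measure with mass $1/n$ at each
zero, multiplicities being counted.

\begin{theorem} \label{thm2}
Assume {\rm(\ref{limitA})} with $A \in (0,1)$, and assume that
\begin{equation} \label{limitr}
    \lim_{n\to\infty} \left[\dist(\alpha_n,\mathbb Z)\right]^{1/n} = e^{-r},
    \qquad 0 \le r \le \infty.
\end{equation}
\begin{enumerate}
\item[\rm (a)] The sets $Z_n$ converge to $\Gamma_r\cup I$ in the Hausdorff
metric. In particular, any neighborhood of $\Gamma_r\cup I$ contains all the
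zeros once $n$ is large.
\item[\rm (b)] The measures $\sigma_n$ converge to $\mu_r$ in the weak$^*$ sense.
\end{enumerate}
\end{theorem}

\begin{remark}
The cases $r=\infty$ and $r<\infty$ are the two parts of
\cite[Theorem 1.2]{KM2}. Integer values of $\alpha_n$ are allowed and need no
separate treatment. The Riemann-Hilbert analysis also yields strong asymptotics
for the polynomials, which our argument does not.
\end{remark}

\begin{remark}
Assumption (\ref{limitr}) is used only in the last step. Up to sign, the product
of the zeros is $n^{-n}(\alpha_n+1)\cdots(\alpha_n+n)$, and one of the factors
has modulus $\dist(\alpha_n,\mathbb Z)$. This is the only place where the
distance to the integers enters.
\end{remark}

Theorem \ref{thm1} is proved in section 2 and Theorem \ref{thm2} in section 3. No
result of \cite{KM2} is used. About Laguerre polynomials we need only
(\ref{explicit}), the differential equation and the three-term recurrence
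\cite[\S 5.1]{Szego}. The main step is Proposition \ref{local}: near each of its
points outside $\{0\}\cup I$, a limit of the sets $Z_n$ coincides with a level
curve of $\Re\phi$. The limit set is bounded, so only the loops $\Gamma_s$ can
occur. No analysis is required near $I$ or its endpoints.

Several ingredients are borrowed. Passing to the limit in the Riccati equation
for the Cauchy transform is a standard way to study zero distributions, see
\cite[\S 7]{MMM} and \cite{BR,BBS}. By itself it neither excludes stray zeros
nor distinguishes between the measures $\mu_r$. That zeros line up along level
curves is familiar from the complex WKB method, see \cite{EGS,He}. The quotient
$q_n$ of section 3.3 is, up to sign, the classical ratio of the two WKB
components of a solution, and our segments are progressive paths in the sense of
\cite[Chapter 6]{Olver}. The value of the polynomial at the origin was used for
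$A=1$ in \cite{DO}, together with upper bounds on $\Gamma_r$, to verify a
criterion of Mhaskar and Saff \cite{MS}. What we add is the observation that a
purely local estimate, applied to the limit set of the zeros, reduces the whole
theorem to this one value.

\section{Proof of Theorem \ref{thm1}}

Write $D = \mathbb C\setminus(\{0\}\cup I)$. The two roots of
\begin{equation} \label{quadratic}
    \lambda^2 - (z+A)\lambda + z = 0
\end{equation}
are $\lambda_\pm(z) = \frac12\left(z+A\pm R(z)\right)$. They are analytic and
distinct off $I$, and
\[ \lambda_+(0)=0, \qquad \lambda_-(0)=A, \qquad
   \lambda_-(z) - 1 = \frac{1-A}{\lambda_+(z)-1} \sim \frac{1-A}{z}
   \quad \mbox{as } z\to\infty. \]
Define
\[ u_\pm = \Re\lambda_\pm + A\log|\lambda_\pm - A| - \log|\lambda_\pm - 1|
   + (1-A)\log(1-A) - 1. \]
By (\ref{quadratic}) we have $z = \lambda(\lambda-A)/(\lambda-1)$. Hence
$\lambda\frac{dz}{z} = \left(1+\frac{A}{\lambda-A}-\frac{1}{\lambda-1}\right)d\lambda$,
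and so
\begin{equation} \label{du}
    du_\pm = \Re\left(\lambda_\pm \frac{dz}{z}\right) \qquad \mbox{in } D.
\end{equation}
The function $u_-$ tends to $-\infty$ at $0$ and equals $\log|z|+o(1)$ at
infinity. The function $u_+$ is harmonic at $0$, with
\begin{equation} \label{kappa}
    u_+(0) = \kappa := A\log A + (1-A)\log(1-A) - 1.
\end{equation}
On $I$ the roots of (\ref{quadratic}) are complex conjugates, so $u_+$ and $u_-$
extend continuously to $I$ and agree there. By (\ref{du}),
\[ H := u_+ - u_- = 2\Re\phi. \]
Thus $H$ is continuous in $\mathbb C\setminus\{0\}$, vanishes on $I$, tends to
$+\infty$ at $0$, and satisfies $H(\bar z)=H(z)$. For $z=\rho e^{i\theta}\in D$,
\begin{equation} \label{polar}
    \rho\,\frac{\partial H}{\partial\rho} = \Re R, \qquad
    \frac{\partial H}{\partial\theta} = -\Im R.
\end{equation}
Since $\Im R>0$ in the upper half-plane,
\begin{equation} \label{monotone}
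    \theta\mapsto H(\rho e^{i\theta}) \mbox{ is strictly decreasing on } [0,\pi],
    \mbox{ for every } \rho>0.
\end{equation}
In particular,
\begin{equation} \label{annulus}
    H(z)<0 \qquad \mbox{for } \beta_1\le|z|\le\beta_2, \ z\notin I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $|z|\le\beta_1$, $z\neq\beta_1$, we have
$-R=(\beta_1-z)^{1/2}(\beta_2-z)^{1/2}$ with principal roots, so that
\begin{equation} \label{sector}
    |\arg(-R)| \le \frac{\pi}{4} + \frac12\arcsin\frac{\beta_1}{\beta_2} < \frac{\pi}{2}.
\end{equation}
Along each radius of the disk $|z|\le\beta_1$, therefore, $H$ decreases strictly
from $+\infty$ to a value $\le0$. It takes the value $r$ at exactly one point
$\rho_r(\theta)e^{i\theta}$, which depends continuously on $r$ and $\theta$. So
$\Gamma_r$ is a simple closed curve around $0$. Any curve with the properties in
(a) meets $(0,\beta_1]$ and, by (\ref{annulus}), cannot leave the disk. It is
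then equal to $\Gamma_r$, and (a) follows.

By (\ref{polar}) we have $\rho_r'/\rho_r = \Im R/\Re R$ on
$\Gamma_r\setminus\{\beta_1\}$. This is bounded by (\ref{sector}), so $\rho_r$ is
a Lipschitz function. Inserting $dt/t = (\rho_r'/\rho_r+i)\,d\theta$ and using
the clockwise orientation, we find
\[ d\nu_r = \frac{|R|^2}{2\pi|\Re R|}\,|d\theta|. \]
Thus $\nu_r$ is positive, with bounded density and with support $\Gamma_r$. Its
mass is $-R(0)=A$ by the residue theorem, which proves (b).

The residue theorem also shows that $\int (z-t)^{-1}d\nu_r(t)$ equals $A/z$
outside $\Gamma_r$ and $(A+R(z))/z$ inside. Next, $(\lambda_-(z)-A)/z$ is
analytic and bounded off $I$ and vanishes at infinity. Its upper boundary value
on $I$ minus its lower one is $-i\sqrt{(x-\beta_1)(\beta_2-x)}/x$. By Cauchy's
formula it is the Cauchy transform of the second term in (\ref{defmu}). Adding,
we obtain for $z\in D$,
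\begin{equation} \label{cauchy}
    z\int\frac{d\mu_r(t)}{z-t} =
    \begin{cases}
    \lambda_-(z) & \mbox{outside } \Gamma_r, \\
    \lambda_+(z) & \mbox{inside } \Gamma_r.
    \end{cases}
\end{equation}
Letting $z\to\infty$ we get (c).
\end{proof}

The first line of (\ref{cauchy}) also holds for $r=\infty$, in all of $D$. We
record two more facts for use in section 3.

\begin{proposition} \label{facts}
\begin{enumerate}
\item[\rm (a)] If $p\in D$ lies on none of the curves $\Gamma_r$, then $p$ lies
on an unbounded arc in $D$ along which $H$ is constant.
\item[\rm (b)] For $0\le r\le\infty$ we have $\int\log|t|\,d\mu_r(t) = \kappa - r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By symmetry we may assume $\Im p\ge0$. Either $H(p)<0$, or else $H(p)\ge0$
and $|p|>\beta_1$. In the second case $|p|>\beta_2$ by (\ref{annulus}). Now $R<0$
on $(-\infty,\beta_1)$ and $R>0$ on $(\beta_2,\infty)$. So by (\ref{polar}),
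$H(-\rho)$ is strictly decreasing for $\rho>0$, while $H(\rho)$ is non-negative,
and strictly increasing for $\rho\ge\beta_2$. With (\ref{monotone}) this gives,
in both cases,
\[ H(-\rho) < H(p) < H(\rho) \qquad \mbox{for } \rho>|p|. \]
By (\ref{monotone}), each upper semicircle of radius $\rho\ge|p|$ contains exactly
one point where $H=H(p)$. Being unique, this point depends continuously on
$\rho$, and it is non-real for $\rho>|p|$. These points form the required arc.

(b) For $r=\infty$ both sides are $-\infty$. For $r<\infty$ the potential
$V(z)=\int\log|z-t|\,d\mu_r(t)$ is continuous, because $\mu_r$ has a bounded
density on Lipschitz arcs. By (\ref{du}) and (\ref{cauchy}), $V-u_-$ is constant
outside $\Gamma_r$ and $V-u_+$ is constant inside. The first constant is $0$, as
we see at infinity. The second is then $-r$, since $u_+-u_-=r$ on $\Gamma_r$.
Hence $V(0)=\kappa-r$ by (\ref{kappa}).
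\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{Preliminaries}
We take $n$ so large that $-n<\alpha_n<0$. The monic polynomials
$p_k=(-1)^k k!\,L_k^{(\alpha_n)}$ satisfy
\[ p_{k+1}(x) = (x-2k-1-\alpha_n)\,p_k(x) - k(k+\alpha_n)\,p_{k-1}(x),
   \qquad p_{-1}=0, \quad p_0=1. \]
For $|x|\ge4n$ and $0\le k<n$ this gives $|p_{k+1}|\ge 2n|p_k|-n^2|p_{k-1}|$, and
by induction $|p_{k+1}|\ge n|p_k|>0$. Hence the zero set $Z_n$ of the monic
polynomial
\[ P_n(z) = n^{-n}p_n(nz) \]
lies in the disk $|z|<4$.

The non-empty compact subsets of a closed disk form a compact space in the
Hausdorff metric, and the probability measures on the disk are weak$^*$ compact.
So every subsequence has a further subsequence along which
\begin{equation} \label{subsequence}
    Z_n\to Z, \qquad \sigma_n\to\mu,
\end{equation}
where $Z$ is compact and $\mu$ is a probability measure on $Z$. From now on $n$
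runs through such a subsequence. It suffices to show that $Z=\Gamma_r\cup I$ and
$\mu=\mu_r$.

\subsection{First transformation $P_n\mapsto w_n$}
Laguerre's differential equation reads $zP_n''+(\alpha_n+1-nz)P_n'+n^2P_n=0$.
For the rational function
\[ w_n(z) = \frac{zP_n'(z)}{nP_n(z)} = z\int\frac{d\sigma_n(t)}{z-t}, \]
whose poles are the points of $Z_n\setminus\{0\}$, it becomes the Riccati equation
\begin{equation} \label{riccati}
    \frac zn\,w_n' = -w_n^2+(z+A_n)w_n-z.
\end{equation}
By (\ref{subsequence}),
\[ w_n(z)\to w(z) := z\int\frac{d\mu(t)}{z-t} \]
locally uniformly in $\mathbb C\setminus Z$. The derivatives converge as well, so
the left-hand side of (\ref{riccati}) tends to $0$ and $w$ solves
(\ref{quadratic}). Consequently,
\begin{equation} \label{branch}
    w\equiv\lambda_+ \mbox{ or } w\equiv\lambda_-
    \mbox{ on each component of } \mathbb C\setminus(Z\cup I).
\end{equation}
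On the unbounded component $w=\lambda_-$, since $w(\infty)=1$.

\subsection{Second transformation $w_n\mapsto q_n$}
We move the two roots to $0$ and $\infty$ by putting
\[ q_n = \frac{w_n-\lambda_-}{w_n-\lambda_+}. \]
This is a meromorphic function in $D$, and $q_n=1$ at the points of $Z_n\cap D$.
We have
\begin{equation} \label{inverse}
    w_n-\lambda_+ = \frac{R}{q_n-1}, \qquad w_n-\lambda_- = \frac{R}{1-1/q_n}.
\end{equation}
For either sign, (\ref{riccati}) can be written as
\[ \frac zn\,(w_n-\lambda_\pm)' = -(w_n-\lambda_+)(w_n-\lambda_-)
   + (A_n-A)(w_n-\lambda_\pm) + \varepsilon_n^\pm, \]
where $\varepsilon_n^\pm=(A_n-A)\lambda_\pm - z\lambda_\pm'/n$ tends to $0$
locally uniformly in $D$. We divide by $w_n-\lambda_\pm$, subtract the two
equations, and use (\ref{inverse}). The result is the identity of meromorphic
functions
\begin{equation} \label{qequation}
    \frac{z}{nR}\,\frac{q_n'}{q_n}
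    = 1+\frac{\varepsilon_n^-\,(1-1/q_n)+\varepsilon_n^+\,(1-q_n)}{R^2}.
\end{equation}

\begin{proposition} \label{local}
Every $p\in Z\cap D$ has a neighborhood $U\subset D$ such that
\[ Z\cap U = \{z\in U : H(z)=H(p)\}. \]
In $U$ we have $w=\lambda_+$ where $H>H(p)$, and $w=\lambda_-$ where $H<H(p)$.
\end{proposition}

\begin{proof}
Since $R(p)\ne0$, we can use $\zeta=\int_p^z R(t)\,dt/t$ as a conformal
coordinate near $p$. Let $U$ be a small disk $|\zeta|<\eta$ in this coordinate,
with compact closure in $D$. Then $\Re\zeta=H-H(p)$, and the left-hand side of
(\ref{qequation}) is $\frac1n\frac{d}{d\zeta}\log q_n$. Because $p\in Z$, there
are zeros of $P_n$ with coordinates $\zeta_n\to0$.

Fix $\delta>0$ and $M>0$. For $|\zeta|<\eta$ with $\Re\zeta\ge\delta$, and with
$q_n$ viewed as a function of the new coordinate, let
\[ f(t) = \log\left|q_n\big(\zeta_n+t(\zeta-\zeta_n)\big)\right|,
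   \qquad 0\le t\le1. \]
Then $f$ is continuous with values in $[-\infty,\infty]$, and $f(0)=0$. At points
of $U$ where $e^{-M}\le|q_n|\le e^M$, the right-hand side of (\ref{qequation}) is
$1+o(1)$, uniformly. Hence for all large $n$, independently of $\zeta$ and $t$,
\[ f'(t) = n\Re\big[(\zeta-\zeta_n)(1+o(1))\big] \ge \frac{n\delta}{2}
   \qquad \mbox{whenever } |f(t)|\le M. \]
So $f$ increases until it reaches $M$, at some $t\le 2M/(n\delta)<1$. It cannot
drop below $M$ afterwards, since $f'>0$ wherever $f=M$. Thus $f(1)\ge M$.

As $M$ is arbitrary, $q_n\to\infty$ uniformly on the part of $U$ where
$\Re\zeta\ge\delta$. The same argument, applied to $-f$, shows that $q_n\to0$
uniformly where $\Re\zeta\le-\delta$. For large $n$ these two sets contain no
zeros of $P_n$, since $q_n=1$ at a zero. By (\ref{inverse}), $w_n$ tends to
$\lambda_+$ on the first set and to $\lambda_-$ on the second. As $\delta$ is
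arbitrary, $Z\cap U$ is contained in the diameter $\Re\zeta=0$, and $w$ has the
stated values on its two sides. Finally, $w$ is continuous off $Z$, while at each
point of the diameter it has two different one-sided limits. So the whole
diameter belongs to $Z$.
\end{proof}

\subsection{The limit set}

\begin{proposition} \label{global}
There is $s\in[0,\infty]$ such that $Z=\Gamma_s\cup I$ and $\mu=\mu_s$.
\end{proposition}

\begin{proof}
By Proposition \ref{local}, $Z$ meets each level set of $H$ in $D$ in a
relatively open and closed subset. So $Z$ contains every connected subset of such
a level set that it meets. Since $Z$ is bounded, Proposition \ref{facts}(a) shows
that
\[ Z\cap D = \bigcup_{s\in S}(\Gamma_s\cap D) \]
for some $S\subset[0,\infty)$. The set $S=\{s : -\rho_s(\pi)\in Z\}$ is closed,
and its points are isolated by Proposition \ref{local}. If it had more than one
element, it would have two consecutive elements $s<s'$. The ring between
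$\Gamma_s$ and $\Gamma_{s'}$ is then free of $Z\cup I$, and $s<H<s'$ there. By
Proposition \ref{local} we would have $w=\lambda_+$ in this ring near
$-\rho_s(\pi)$, and $w=\lambda_-$ near $-\rho_{s'}(\pi)$. This contradicts
(\ref{branch}).

Thus $S=\{s\}$, or $S$ is empty, in which case we put $s=\infty$. In $D$ we have
$w=\lambda_-$ outside $\Gamma_s$. If $s<\infty$, then $w=\lambda_+$ inside, by
Proposition \ref{local} and (\ref{branch}). In view of (\ref{cauchy}), the Cauchy
transforms of $\mu$ and $\mu_s$ agree almost everywhere in the plane. Taking the
distributional derivative $\partial/\partial\bar z$ we get $\mu=\mu_s$. Since $Z$
contains the support of $\mu$,
\[ \Gamma_s\cup I\subset Z\subset\{0\}\cup\Gamma_s\cup I. \]

It remains to show that $0\notin Z$ if $s<\infty$. Recall that $\lambda_+(0)=0$.
Choose $\eta>0$ so small that the disk $|z|\le\eta$ lies inside $\Gamma_s$, that
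$|\lambda_+|<A/2$ on it, and that $\eta(1+2/A)<A/4$. For large $n$ we have
$A_n>3A/4$, and $|w_n|<A/2$ on the circle $|z|=\eta$. If $|w_n|=A/2$ at a point
$z=\rho e^{i\theta}$ with $0<\rho<\eta$, then by (\ref{riccati})
\[ \frac{\rho}{n}\,\frac{\partial}{\partial\rho}\log|w_n|
   = \Re\left(A_n-w_n+z-\frac{z}{w_n}\right)
   \ge A_n-\frac A2-\eta\left(1+\frac2A\right) > 0. \]
At the outermost such point on a radius, however, this derivative would be
$\le0$. Hence $|w_n|<A/2$ for $0<|z|\le\eta$, and $P_n$ has no zeros there. At the
origin $w_n$ is analytic, and (\ref{riccati}) gives $w_n(0)\in\{0,A_n\}$. Since
$|w_n(0)|\le A/2$, we have $w_n(0)=0$. But $nw_n(0)$ is the order of vanishing of
$P_n$ at $0$. So $P_n$ has no zeros in $|z|\le\eta$, and $0\notin Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
We have to show that the number $s$ of Proposition \ref{global} equals $r$. To do
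so we compute $\lim\frac1n\log|P_n(0)|$ in two ways. First, by Proposition
\ref{facts}(b),
\begin{equation} \label{first}
    \frac1n\log|P_n(0)| = \int\log|t|\,d\sigma_n(t)
    \longrightarrow \int\log|t|\,d\mu_s(t) = \kappa-s.
\end{equation}
For $s<\infty$ the convergence holds because $\log|t|$ is continuous near $Z$.
For $s=\infty$ it holds because $\log|t|$ is upper semicontinuous, so that the
upper limit is at most $\int\log|t|\,d\mu_\infty(t)=-\infty$.

Second, by (\ref{explicit}),
\[ |P_n(0)| = n^{-n}\prod_{k=1}^n|k+\alpha_n|. \]
Let $m$ be an integer nearest to $-\alpha_n$. Then $m/n\to A$, and $1\le m\le n$
for large $n$. The factor with $k=m$ is $\dist(\alpha_n,\mathbb Z)$. Every other
factor differs from $|k-m|$ by at most $1/2$, so its logarithm differs from
$\log|k-m|$ by at most $1/|k-m|$. Therefore
\[ |P_n(0)| = \dist(\alpha_n,\mathbb Z)\,\frac{(m-1)!\,(n-m)!}{n^n}\,e^{O(\log n)}. \]
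Stirling's formula, together with (\ref{limitr}) and (\ref{kappa}), now gives
\begin{equation} \label{second}
    \frac1n\log|P_n(0)| \longrightarrow -r+A\log A+(1-A)\log(1-A)-1 = \kappa-r.
\end{equation}
From (\ref{first}) and (\ref{second}) we get $s=r$. All limits in
(\ref{subsequence}) are thus equal to $\Gamma_r\cup I$ and $\mu_r$, and both parts
of the theorem follow.
\end{proof}

\end{document}
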